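\documentclass[reqno]{amsproc}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bze}{\boldsymbol{\zeta}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\ket}[1]{\lvert #1\rangle}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator*{\res}{res}

\begin{document}

\title[Multipoint distribution of the height function]{Domain-wall six-vertex
model: integral representations for the multipoint distribution of the height
function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the six-vertex model with domain wall boundary conditions at finite
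size and arbitrary anisotropy. Colomo, Di Giulio and Pronko wrote the
probability that the height function is maximal at a given face as a multiple
integral, whose dimension is the distance of the face from the antidiagonal. We
extend their formula to the joint distribution of the heights at any number of
faces, in any position, in the fully inhomogeneous model. The integrand is a
chain of Izergin--Korepin determinants. We also obtain integral representations
for the polarization at an arbitrary edge and, in the Hamiltonian limit, for
the full counting statistics of the XXZ chain started from a domain wall.
Finally, we find the functional identity for the boundary one-point function
that those authors anticipated, and show that it determines this function.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Integrability often gives the partition function of a lattice model in closed
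form. Correlation functions are much harder to obtain, above all when the
boundary conditions destroy translation invariance and the point of observation
lies at an arbitrary distance from the boundary.

The six-vertex model with domain wall boundary conditions is the standard
example. Its partition function is the Izergin--Korepin determinant
\cite{K82,I87}, and a good deal is now known about large lattices. The limit
shape has been established at the ice point \cite{BO26} and announced for a
wider range of weights \cite{B26}. Airy fluctuations at the arctic curve have
been proved for weights $a,b\leq c$ \cite{LZ26}. These works use variational
principles or Gibbs resampling, and do not compute correlation functions in the
interior of a finite lattice.

Exact results on such functions are more limited. At the free-fermion point the
model is determinantal and the one-point function is known \cite{KP20}. For
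general weights, the boundary correlation functions \cite{BPZ02} were followed
by the emptiness formation probability \cite{CP08}, its generalization to other
frozen shapes \cite{CPS16}, and the probability of a complete row configuration
\cite{CP12,CCP19}. At the ice point, the emptiness formation probability is a
determinant for a square corner, as conjectured in \cite{CP24,CP25} and proved
in \cite{Li26}, and a Pfaffian for a rectangular corner \cite{Liao26}.

Our starting point is the paper of Colomo, Di Giulio and Pronko \cite{CDP21}.
Its main result expresses the emptiness formation probability $F_N^{(r,s)}$ as
an $(r-s)$-fold integral. The authors raise three further problems: to treat
other correlation functions, in particular the polarization; to use their
formula in the Hamiltonian limit; and to find a functional identity behind the
hierarchy of relations that their formula imposes on the boundary one-point
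function. The probability of a given vertex type at a given site is likewise
described as out of reach in \cite{CP25}.

In this paper we address these problems. The quantity $F_N^{(r,s)}$ is the
probability of the largest value of the height function at one face.
Theorem~\ref{thm:main} gives the probability of any values at any faces as one
multiple integral, and contains the formula of \cite{CDP21} as a special case.
Since the heights determine the configuration, every correlation function is a
finite linear combination of such integrals. Theorem~\ref{thm:second} is a
second representation, adapted to points near the boundary. It yields the
polarization in the $s$th row as a sum of $s$ integrals of dimension $s$
(Theorem~\ref{thm:pol}). Theorem~\ref{thm:xxz} is the Hamiltonian limit, and
Theorem~\ref{thm:identity} is the functional identity. All these are exact
formulas. We do not reduce them to single determinants, and we do not study
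their asymptotics.

The method avoids sums over positions of arrows. For each vertical cut of the
lattice we use a basis of off-shell Bethe states in which the height at the cut
is diagonal. The basis is a variant of the two-site decomposition of Izergin
and Korepin \cite{IK84} and of the $F$-basis of Maillet and Sanchez de Santos
\cite{MS00}. The observation that makes it useful here is that its elements
remain Bethe states when further rows are added, so the construction can be
iterated. The nested contours that result resemble those in the multi-time
formulas for the totally asymmetric exclusion process \cite{Liu22}.

The plan is as follows. Section~2 fixes the notation, section~3 constructs the
basis, and section~4 derives the two general representations. Section~5 treats
the homogeneous model, section~6 the Hamiltonian limit, and section~7 the
functional identity. An appendix recalls a Fredholm determinant form of the
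partition function.

\section{The model}

Here we recall the model and the properties of its partition function that we
need, and define the correlation functions.

\subsection{The partition function}

We follow the conventions of \cite{CDP21}. The $N$ vertical lines are numbered
from the right and carry parameters $\lambda_1,\dots,\lambda_N$. The $N$
horizontal lines are numbered from the top and carry parameters
$\nu_1,\dots,\nu_N$. Each edge has an arrow, and two arrows enter each vertex.
The boundary arrows point outwards on the left and right sides, and inwards at
the top and bottom. A vertex has weight $a$ if its arrows point up and right, or
down and left. It has weight $b$ if they point down and right, or up and left.
The other two vertices have weight $c$.

Put $y_i=\nu_i+\eta$ and
\begin{equation}
d(x,y)=\sin(x-y),\qquad e(x,y)=\sin(x-y+2\eta),\qquad
\tau(x,y)=\frac{d(x,y)}{e(x,y)}.
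\end{equation}
The weights at the crossing of lines $\alpha$ and $i$ are
$a=e(\lambda_\alpha,y_i)$, $b=d(\lambda_\alpha,y_i)$ and $c=\sin2\eta\neq0$,
and the anisotropy is $\Delta=\cos2\eta$. All parameters may be complex.
Writing $y^+=y+2\eta$, we have
\begin{equation}\label{shift}
e(x,y^+)=d(x,y),\qquad d(x,y^+)=-e(y,x),\qquad \tau(x,y^+)=1/\tau(y,x).
\end{equation}
Sections 2--4 hold equally with $\sin x$ replaced by $x$. This covers
$\Delta=1$, and also $\Delta=-1$, because the number of $b$-vertices is even
and the sign of $b$ is therefore immaterial.

Collections of parameters are denoted by capital or bold letters and are
treated as formal sums of points $[x]$. Thus $X+Y$ is a union with
multiplicities, $|X|$ is the number of points, and $X^+$ is $X$ shifted by
$2\eta$. The functions $d,e,\tau$ are extended multiplicatively in each
argument:
\[
e(X,Y)=\prod_{x\in X}\prod_{y\in Y}e(x,y),\qquad
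\tau(X,Y-Y')=\tau(X,Y)/\tau(X,Y').
\]

Let $Z(X|Y)$ be the domain-wall partition function with vertical parameters $X$
and horizontal parameters $Y$, where $|X|=|Y|$. It is entire, and symmetric in
each set. Izergin's formula \cite{I87} reads
\begin{equation}\label{IK}
K(X|Y):=\frac{Z(X|Y)}{e(X,Y)}
=\frac{d(X,Y)}{\prod_{i<j}d(x_j,x_i)\,d(y_i,y_j)}
\det\left[\frac{c}{d(x_i,y_j)\,e(x_i,y_j)}\right].
\end{equation}
If $b$ vanishes in the top right corner, or $a$ in the top left corner, then
the two lines through that corner are frozen. Iterating these two recursions of
Korepin \cite{K82}, we have for any collection $H$
\begin{align}
Z(X+H|Y+H)&=e(H,H)\,e(X,H)\,e(H,Y)\,Z(X|Y),\label{rec1}\\
Z(X+H|Y+H^+)&=e(H,H)\,d(X,H^+)\,d(H,Y)\,Z(X|Y).\label{rec2}
\end{align}
Relation \eqref{rec1} says that $K(X+H|Y+H)=K(X|Y)$. So $K$ depends only on the
formal difference of its arguments, and we write
\begin{equation}
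\cK[X-Y]:=K(X|Y).
\end{equation}
This function is holomorphic wherever $e(X,Y)\neq0$, coinciding points
included.

Let $\Lambda=[\lambda_1]+\dots+[\lambda_N]$. We assume throughout that
\begin{equation}\label{generic}
e(\lambda_\alpha,\lambda_\beta)\neq0,\qquad e(\lambda_\alpha,y_i)\neq0
\qquad\text{for all }\alpha,\beta,i,
\end{equation}
and, without loss of generality, that $\lambda$'s which agree modulo $\pi$ are
equal. For the homogeneous model, \eqref{generic} just says $ac\neq0$.

\subsection{Height function and correlation functions}

For $0\leq r,s\leq N$, the face $(r,s)$ has $r$ vertical lines on its right and
$s$ horizontal lines above it. The height $Q_{r,s}$ is the number of up arrows
on the $r$ rightmost vertical edges just below the $s$th horizontal line. It is
also the sum of the entries in the top right $s\times r$ corner of the
corresponding alternating sign matrix. The emptiness formation probability and
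the polarization are
\begin{equation}\label{FG}
F_N^{(r,s)}=\Prob(Q_{r,s}=s),\qquad
G_N^{(r,s)}=\langle Q_{r,s}-Q_{r-1,s}\rangle .
\end{equation}

Fix faces $(r_1,s_1),\dots,(r_p,s_p)$, numbered so that $s_1\leq\dots\leq s_p$,
and integers $0\leq m_j\leq s_j$. No order is imposed on the $r_j$. Let $\cZ$
be the total weight of the configurations with $Q_{r_j,s_j}=m_j$ for all $j$,
divided by $\prod_{\alpha,i}e(\lambda_\alpha,y_i)$. The probability of this
event is $\cZ/K_N$, where $K_N=K(\Lambda|[y_1]+\dots+[y_N])$. We set
$r_0=s_0=0$, $r_{p+1}=s_{p+1}=N$, and
\begin{equation}
R_j=\sum_{\alpha\leq r_j}[\lambda_\alpha],\qquad
S_j=\sum_{i\leq s_j}[y_i],\qquad
k_j=r_j-m_j,\qquad l_j=s_j-m_j.
\end{equation}

\subsection{Operator formulation}

A row of $N$ vertical edges is a basis vector of $(\mathbb C^2)^{\otimes N}$.
Let $B(y)$ be the transfer operator, from top to bottom, of one horizontal line
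with outgoing boundary arrows. It adds one up arrow. The Yang--Baxter equation
has two standard consequences \cite{KBI93}. First, the operators $B(y)$
commute, so the off-shell Bethe state
\begin{equation}
\ket{Y}=\prod_{y\in Y}B(y)\ket{\Downarrow},\qquad
\Psi(Y)=\frac{\ket{Y}}{e(\Lambda,Y)},
\end{equation}
is symmetric in $Y$. Here $\ket{\Downarrow}$ has all arrows down. Second,
interchanging $\lambda_\alpha$ and $\lambda_{\alpha+1}$ multiplies $\ket{Y}$ by
a matrix $\check R_\alpha$. This matrix is independent of $Y$, acts only on the
edges $\alpha,\alpha+1$, and conserves the number of up arrows. It is finite by
\eqref{generic}.

Let $\Pi_{r,m}$ project onto rows having $m$ up arrows among the first $r$
edges, and put $\mathbb B_j=\prod_{y\in S_j-S_{j-1}}B(y)/e(\Lambda,y)$. Then
\begin{equation}\label{Zop}
\cZ=\bra{\Uparrow}\,\mathbb B_{p+1}\,\Pi_{r_p,m_p}\,\mathbb B_p\cdots
\Pi_{r_1,m_1}\,\mathbb B_1\ket{\Downarrow},
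\end{equation}
and $\bra{\Uparrow}\Psi(Y)=K(\Lambda|Y)$ when $|Y|=N$.

\section{Bethe states adapted to a cut}

In this section we expand $\Pi_{r,m}\ket{Y}$ in Bethe states. The
$\lambda$'s are taken to be distinct.

\subsection{Two biorthogonal families}

Fix $r$ and $s$, and let $R=[\lambda_1]+\dots+[\lambda_r]$ and $L=\Lambda-R$.
Consider the pairs of subsets $U\subset R$, $V\subset L$ with $|U|+|V|=s$, and
write $\bar U=R-U$, $\bar V=L-V$. There are $\binom Ns$ such pairs, which is
the dimension of the space of rows with $s$ up arrows.

Using only the matrices $\check R_\alpha$ with $\alpha\neq r$, bring the
vertical lines into the order $\bar U,U,V,\bar V$, from right to left. Then
take the component whose up arrows lie exactly on the lines $U+V$. This defines
a covector $\bra{U,V}$. No interchange crosses the cut, so
\begin{equation}\label{eigen}
\bra{U,V}\,\Pi_{r,m}=\delta_{m,|U|}\,\bra{U,V}.
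\end{equation}

Apply this covector to $\ket{Y}$ with $|Y|=s$. The lines of $\bar U$ and
$\bar V$ have down arrows at both ends. Working inwards from the two sides, the
ice rule forces $b$-vertices everywhere on $\bar U$ and $a$-vertices everywhere
on $\bar V$. What remains is an $s\times s$ lattice with domain wall boundary
conditions. Hence
\begin{equation}\label{overlap}
\langle U,V|Y\rangle=d(\bar U,Y)\,e(\bar V,Y)\,Z(U+V|Y).
\end{equation}

Now take $Y=U'+V'^+$, where $(U',V')$ is another pair. The first factor of
\eqref{overlap} vanishes unless $U'\subset U$, and by \eqref{shift} the second
vanishes unless $V'\subset V$. The pairs have the same total size, so the
overlap is zero unless they coincide. If they do, \eqref{rec1} and \eqref{rec2}
give
\begin{equation}\label{norm}
\cN_{U,V}:=\langle U,V|U+V^+\rangle
=d(\bar U,U)\,d(\bar U,V^+)\,d(\bar V,V)\,d(U,V)\,e(L,U)\,e(U,U)\,e(V,V).
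\end{equation}
This is nonzero by \eqref{generic}. The vectors $\ket{U+V^+}$ and the covectors
$\bra{U,V}/\cN_{U,V}$ are therefore dual bases.

\subsection{Action of the projector}

We multiply the resolution of the identity in these bases by $\Pi_{r,m}$ on the
right and use \eqref{eigen}. Since
$\langle U,V|Y\rangle/e(\Lambda,Y)=\tau(\bar U,Y)K(U+V|Y)$, the result is
\begin{equation}\label{proj}
\Pi_{r,m}\Psi(Y)=\sum_{\substack{|U|=m\\ |V|=s-m}}
\frac{\tau(\bar U,Y)\,K(U+V|Y)}{\cN_{U,V}}\,\ket{U+V^+}.
\end{equation}

We shall also need the familiar wheel condition:
\begin{equation}\label{wheel}
\ket{Y}=0\quad\text{if $Y$ contains both $\lambda_\alpha$ and
$\lambda_\alpha^+$ for some $\alpha\leq r$.}
\end{equation}
It suffices to check that \eqref{overlap} vanishes for every pair $(U,V)$. If
$\lambda_\alpha\in\bar U$, then $d(\bar U,Y)=0$. If $\lambda_\alpha\in U$, then
\eqref{rec1} with $H=[\lambda_\alpha]$ extracts from $Z$ the factor
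$e(\lambda_\alpha,\lambda_\alpha^+)=0$.

\section{Integral representations}

We now iterate \eqref{proj} and turn the sums over subsets into contour
integrals.

Let $\mathbb D$ be the union of the discs of radius $\rho_*$ centred at the
distinct values of the $\lambda_\alpha$. By \eqref{generic} we can take
$\rho_*$ so small that the discs are disjoint and, for $x,x'\in\mathbb D$,
\[
e(x,x')\neq0,\qquad e(x,y_i)\neq0,\qquad d(x,x')\neq0\ \text{ if }x\neq x'.
\]
For $\rho<\rho_*$, let $C(\rho)$ be the union of the anticlockwise circles of
radius $\rho$ with the same centres. Both sides of the final formulas are
continuous in the $\lambda$'s when the contours are held fixed. In the proofs
we may thus perturb the $\lambda$'s and assume them distinct.

For $\bw=[w_1]+\dots+[w_k]$ put
\begin{equation}
\omega(\bw)=\frac1{c^k}\prod_{i\neq j}\tau(w_i,w_j),\qquad
\rmd\bw=\prod_{i=1}^k\frac{\rmd w_i}{2\pi\rmi}.
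\end{equation}
Let $X\subset\Lambda$, and let $\Phi$ be symmetric and holomorphic on and
inside $C(\rho)$. Then
\begin{equation}\label{residues}
\frac{(-1)^k}{k!}\oint_{C(\rho)}
\frac{\omega(\bw)\,\Phi(\bw)}{d(X,\bw)}\,\rmd\bw
=\sum_{H\subset X,\ |H|=k}\frac{\Phi(H)}{e(H,H)\,d(X-H,H)}.
\end{equation}
Indeed, all the poles are simple, and the zeros of $\omega$ prevent two
variables from taking the same pole.

\subsection{Summation to the left of the cut}

Suppose that $e(x,Y)\neq0$ for all $x$ on or inside $C(\rho')$. We claim that,
with $|\bze|=l=s-m$,
\begin{equation}\label{left}
\Pi_{r,m}\Psi(Y)=\frac{(-1)^l}{l!}\oint_{C(\rho')}\omega(\bze)
\sum_{|U|=m}\frac{\tau(\bar U,Y)\,\tau(\bze,\bar U)}{\tau(\bar U,U)}\,
K(U+\bze|Y)\,\Psi(U+\bze^+)\,\rmd\bze .
\end{equation}
By \eqref{shift},
\[
\tau(\bze,\bar U)\,\Psi(U+\bze^+)=\frac{1}{d(L,\bze)}\cdot
\frac{\ket{U+\bze^+}}{d(U,\bze)\,d(\bar U,\bze^+)\,e(\Lambda,U)} .
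\]
The second fraction is holomorphic inside the contour, because \eqref{wheel}
cancels the zeros of $d(U,\bze)$. We can thus apply \eqref{residues} with
$X=L$. Since $e(\Lambda,U)=e(\bar U,U)\,e(U,U)\,e(L,U)$, the denominators
combine into \eqref{norm}, and we obtain \eqref{proj}. This proves
\eqref{left}.

The right-hand side of \eqref{left} is a superposition of Bethe states, and
$\mathbb B_j\Psi(Y)=\Psi(Y+S_j-S_{j-1})$. So \eqref{left} can be applied to the
projectors in \eqref{Zop} one after another. At the $j$th step the Bethe state
has parameters
\begin{equation}\label{Yj}
Y_j=S_j-S_{j-1}+U_{j-1}+\bze_{j-1}^+ ,
\end{equation}
with $U_0$ and $\bze_0$ empty. As $e(x,\zeta^+)=d(x,\zeta)$, the hypothesis of
\eqref{left} holds if $\bze_j$ runs over $C(\rho_j')$ with
$\rho_p'<\dots<\rho_1'$. We get
\begin{multline}\label{half}
\cZ=\prod_{j=1}^p\frac{(-1)^{l_j}}{l_j!}\oint\sum_{U_1,\dots,U_p}
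K(\Lambda|Y_{p+1})\\ \times
\prod_{j=1}^p\omega(\bze_j)\,
\frac{\tau(\bar U_j,Y_j)\,\tau(\bze_j,\bar U_j)}{\tau(\bar U_j,U_j)}\,
K(U_j+\bze_j|Y_j)\,\rmd\bze_j ,
\end{multline}
where $U_j\subset R_j$, $|U_j|=m_j$ and $\bar U_j=R_j-U_j$.

\subsection{Summation to the right of the cut}

We next sum over the complements $\bar U$. Let $|\bxi|=k=r-m$, let the points
of $\bze$ lie in $\mathbb D$ outside $C(\rho)$, and assume
$e(R+\bze,Y)\neq0$. For $\Phi$ as in \eqref{residues},
\begin{multline}\label{right}
\frac{(-1)^k}{k!}\oint_{C(\rho)}\omega(\bxi+\bze)\,K(R+\bze|Y+\bxi^+)\,
\Phi(\bxi)\,\rmd\bxi\\
=\omega(\bze)\sum_{|U|=m}
\frac{\tau(\bar U,Y)\,\tau(\bze,\bar U)}{\tau(\bar U,U)}\,
K(U+\bze|Y)\,\Phi(\bar U).
\end{multline}
To see this, write
\begin{gather*}
\omega(\bxi+\bze)=\omega(\bxi)\,\omega(\bze)\,\tau(\bxi,\bze)\,\tau(\bze,\bxi),\\
K(R+\bze|Y+\bxi^+)=
\frac{Z(R+\bze|Y+\bxi^+)}{e(R+\bze,Y)\,d(\bze,\bxi)\,d(R,\bxi)},
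\end{gather*}
and apply \eqref{residues} with $X=R$. At $\bxi=\bar U$, the recursion
\eqref{rec2} turns the term into
\[
\omega(\bze)\,\tau(\bar U,\bze)\,\tau(\bze,\bar U)\,\tau(U+\bze,\bar U^+)\,
\tau(\bar U,Y)\,K(U+\bze|Y)\,\Phi(\bar U).
\]
By \eqref{shift}, $\tau(U+\bze,\bar U^+)=1/\tau(\bar U,U+\bze)$, and
\eqref{right} follows.

The summand in \eqref{right} is exactly the one that occurs in \eqref{half}.
This leads to our main result.

\begin{theorem}\label{thm:main}
Assume \eqref{generic}, and let $0\leq m_j\leq\min(r_j,s_j)$. Then
\begin{equation}\label{main}
\cZ=\prod_{j=1}^p\frac{(-1)^{k_j+l_j}}{k_j!\,l_j!}\oint\cdots\oint\
\prod_{j=1}^{p+1}\cK[D_j]\ \prod_{j=1}^p\omega(\bxi_j+\bze_j)\,
\rmd\bxi_j\,\rmd\bze_j,
\end{equation}
where
\begin{equation}\label{Dj}
D_j=(R_j-R_{j-1})-(S_j-S_{j-1})+(\bze_j-\bxi_j^+)+(\bxi_{j-1}-\bze_{j-1}^+).
\end{equation}
The $k_j$ variables $\bxi_j$ run over $C(\rho_j)$ and the $l_j$ variables
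$\bze_j$ over $C(\rho_j')$, with
\[
\rho_1<\dots<\rho_p<\rho_p'<\dots<\rho_1'<\rho_* .
\]
The collections $\bxi_j,\bze_j$ are empty for $j=0$ and $j=p+1$.
\end{theorem}

\begin{proof}
Integrate in \eqref{main} over $\bxi_1,\bxi_2,\dots,\bxi_p$, in this order.
Suppose that $\bxi_{j-1}$ has already been replaced by $\bar U_{j-1}$. By
\eqref{Yj} and \eqref{Dj},
\[
\cK[D_j]=K(R_j+\bze_j|Y_j+\bxi_j^+).
\]
Apart from this factor and $\omega(\bxi_j+\bze_j)$, only $\cK[D_{j+1}]$ depends
on $\bxi_j$. It is symmetric in these variables, and its poles in $\mathbb D$
lie at the points of $\bxi_{j+1}$ and $\bze_j$, which are outside $C(\rho_j)$.
So \eqref{right} applies with $\Phi=\cK[D_{j+1}]$. It produces the $j$th factor
of \eqref{half} and replaces $\bxi_j$ by $\bar U_j$. After the last step
$\cK[D_{p+1}]=K(\Lambda|Y_{p+1})$, and we have arrived at \eqref{half}.
\end{proof}

For one face, with $S$ and $S'$ the parameters of the horizontal lines above
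and below it, the theorem reads
\begin{multline}\label{onepoint}
\Prob(Q_{r,s}=m)=\frac{(-1)^{k+l}}{k!\,l!\,K_N}\oint\cdots\oint
\omega(\bxi+\bze)\\ \times
K(R+\bze|S+\bxi^+)\,K(L+\bxi|S'+\bze^+)\,\rmd\bxi\,\rmd\bze .
\end{multline}
The number of integrations is $k+l=(r-s)+2(s-m)$. It equals $r-s$ for the
emptiness formation probability and grows by two each time the height is
lowered by one.

\subsection{A second representation}

One can also sum over $U$ itself. Assume, in addition to the hypothesis of
\eqref{left}, that $d(x,Y)\neq0$ on and inside $C(\rho)$, where $\rho<\rho'$.
Then
\begin{multline}\label{direct}
\Pi_{r,m}\Psi(Y)=\frac{(-1)^s}{m!\,l!}\oint_{C(\rho')}\oint_{C(\rho)}
\omega(\bmu)\,\omega(\bze)\,
\frac{\tau(R,Y)\,\tau(\bmu,\bze^+)}{\tau(R,\bmu+\bze^+)\,\tau(\bmu,Y)}\\
\times K(\bmu+\bze|Y)\,\Psi(\bmu+\bze^+)\,\rmd\bmu\,\rmd\bze ,
\end{multline}
with $|\bmu|=m$. The only poles in $\bmu$ inside $C(\rho)$ come from
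$1/\tau(R,\bmu)$. Formula \eqref{residues} replaces
$(-1)^m\omega(\bmu)/(m!\,\tau(R,\bmu))$ by a sum over $U$ with weight
$1/\tau(\bar U,U)$, and this gives back \eqref{left}. Iterating \eqref{direct}
in \eqref{Zop}, we obtain the following.

\begin{theorem}\label{thm:second}
Assume \eqref{generic} and $d(\lambda_\alpha,y_i)\neq0$ for all $\alpha,i$. Put
$\tilde Y_j=S_j-S_{j-1}+\bmu_{j-1}+\bze_{j-1}^+$, with $\bmu_0,\bze_0$ empty.
Then
\begin{multline}\label{second}
\cZ=\prod_{j=1}^p\frac{(-1)^{s_j}}{m_j!\,l_j!}\oint\cdots\oint
K(\Lambda|\tilde Y_{p+1})\prod_{j=1}^p\omega(\bmu_j)\,\omega(\bze_j)\\ \times
\frac{\tau(R_j,\tilde Y_j)\,\tau(\bmu_j,\bze_j^+)}
{\tau(R_j,\bmu_j+\bze_j^+)\,\tau(\bmu_j,\tilde Y_j)}\,
K(\bmu_j+\bze_j|\tilde Y_j)\,\rmd\bmu_j\,\rmd\bze_j .
\end{multline}
The $m_j$ variables $\bmu_j$ run over $C(\rho_j)$ and the $l_j$ variables
$\bze_j$ over $C(\rho_j')$, with sufficiently small radii
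$\rho_p<\dots<\rho_1<\rho_p'<\dots<\rho_1'$.
\end{theorem}

The order of the radii ensures both hypotheses of \eqref{direct} at every step.
The dimension of \eqref{second} is $s_1+\dots+s_p$, whatever the heights.

\section{The homogeneous model}

In this section all $\lambda_\alpha$ equal $\lambda$, all $y_i$ equal $y$, and
the weights are positive up to a common factor. We rewrite the one-point
formulas in terms of $t=b/a$ and $\Delta$.

\subsection{Change of variables}

Let $H_N^{(r)}$ be the probability that the up arrow below the first horizontal
line is at position $r$, and define
\begin{equation}
h_N(z)=\sum_{r=1}^N H_N^{(r)}z^{r-1},\qquad
h_{N,s}(z_1,\dots,z_s)=
\frac{\det\big[z_j^{s-i}(z_j-1)^{i-1}h_{N-s+i}(z_j)\big]_{i,j=1}^s}
{\prod_{j<k}(z_k-z_j)} .
\end{equation}
We use the following result of \cite{CP08}, also quoted in section~4.3 of
\cite{CDP21}. For $X=[x_1]+\dots+[x_s]$,
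\begin{equation}\label{partial}
K\big(X+(N-s)[\lambda]\,\big|\,N[y]\big)=K_N\prod_{j=1}^s\frac{a}{e(x_j,y)}\
h_{N,s}\Big(\frac{\tau(x_1,y)}t,\dots,\frac{\tau(x_s,y)}t\Big).
\end{equation}
Here $K_N=Z_N/a^{N^2}$, with $Z_N$ the homogeneous partition function. By
\eqref{IK}, $K(X|Y)=K(-Y|-X)$. So \eqref{partial} also holds for $s$
inhomogeneous horizontal parameters $w_j$, with $(x_j,y)$ replaced by
$(\lambda,w_j)$.

To a parameter $w$ we associate $E=e(\lambda,w)$ and $z=\tau(\lambda,w)/t$. The
points $w=\lambda,\,y,\,\lambda^+$ correspond to $z=0,\,1,\,\infty$. The
addition formulas for the sine give
\begin{equation}\label{cov}
\begin{gathered}
d(w,w')=\frac{EE'}c\,t(z'-z),\qquad
e(w,w')=\frac{EE'}c\,(t^2zz'-2\Delta tz+1),\\
\rmd w=-\frac{tE^2}{c}\,\rmd z .
\end{gathered}
\end{equation}
In particular $\tau(w,y)=t\,u(z)$ and $\tau(w-2\eta,y)=t\,\tilde u(z)$, where
\begin{equation}\label{u}
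g(z)=(t^2-2\Delta t)z+1,\qquad u(z)=\frac{1-z}{g(z)},\qquad
\tilde u(z)=\frac{t^2z-2\Delta t+1}{t^2(z-1)} .
\end{equation}

\subsection{Emptiness formation probability}

Take $m=s$ and $r=s+n$ in \eqref{onepoint}, so that $\bze$ is empty, and use
the variables $z_j$ associated with $w_j=\lambda+y-\xi_j$. By \eqref{partial},
the two determinants are
\[
K_{s+n}\prod_{j}\frac{c}{E_j\,t(1-z_j)}\
h_{s+n,n}\big(\tilde u(z_1),\dots,\tilde u(z_n)\big),\qquad
K_{N-s}\prod_j\frac a{E_j}\ h_{N-s,n}(z_1,\dots,z_n).
\]
Each variable then contributes $(a/c)\,\rmd z_j/(z_j-1)$, and
\begin{multline}\label{efp}
F_N^{(s+n,s)}=\frac{K_{s+n}K_{N-s}}{n!\,K_N}\,\frac{a^n t^{n(n-1)}}{c^n}
\oint_{C_1}\cdots\oint_{C_1}\prod_{j=1}^n\frac1{z_j-1}
\prod_{j\neq k}\frac{z_j-z_k}{t^2z_jz_k-2\Delta tz_j+1}\\ \times
h_{N-s,n}(z_1,\dots,z_n)\,
h_{s+n,n}\big(\tilde u(z_1),\dots,\tilde u(z_n)\big)\,
\frac{\rmd^nz}{(2\pi\rmi)^n},
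\end{multline}
where $C_1$ is a small circle around $1$. This is the main formula of
\cite{CDP21}. The present derivation never moves a contour across the poles of
the double product, so it does not need the cancellations invoked there.

\subsection{Distribution of the height and polarization}

Now take $p=1$ in \eqref{second}. Let $w_1,\dots,w_m$ be the points of $\bmu$,
and $w_{m+1},\dots,w_s$ those of $\bze^+$. We apply \eqref{partial} to both
determinants and use \eqref{cov}. The variable $z_j$ contributes
\[
\frac{ta}{c}\,\frac{g(z_j)^{s-1}}{t^s(1-z_j)^s}\,\frac{\rmd z_j}{z_j^r}
\quad(j\leq m),\qquad\qquad
\frac ac\,\frac1{1-z_j}\,\frac{\rmd z_j}{z_j^r}\quad(j>m).
\]
In the first case $z_j$ runs anticlockwise around $0$, and in the second
clockwise along a large circle. The remaining factors are $\tau(w_j,w_k)$, for
$(j,k)$ in the set $\mathcal P_m$ of ordered pairs $j\neq k$ other than those
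with $k\leq m<j$. The total power of $t$ is $|\mathcal P_m|+m(1-s)=l(l-1)$. We
therefore define, with $l=s-m$,
\begin{multline}\label{Jm}
J_m(z)=\frac{Z_s\,t^{l(l-1)}}{m!\,l!\,a^{s(s-1)}c^s}
\prod_{j\leq m}\frac{g(z_j)^{s-1}}{(1-z_j)^s}\prod_{j>m}\frac1{z_j-1}
\prod_{(j,k)\in\mathcal P_m}\frac{z_k-z_j}{t^2z_jz_k-2\Delta tz_j+1}\\ \times
h_{N,s}(z_1,\dots,z_s)\,
h_{s,s}\big(u(z_1),\dots,u(z_m),\tilde u(z_{m+1}),\dots,\tilde u(z_s)\big).
\end{multline}
This function does not depend on $r$. Together with \eqref{FG}, the computation
proves the following theorem.

\begin{theorem}\label{thm:pol}
For $0\leq r\leq N$ and $0\leq m\leq s\leq N$,
\begin{equation}\label{dist}
\Prob(Q_{r,s}=m)=\oint_{C_0^m\times C_\infty^{s-m}}
\frac{J_m(z)}{(z_1\cdots z_s)^r}\,\frac{\rmd^sz}{(2\pi\rmi)^s},
\end{equation}
and for $r\geq1$ the polarization is
\begin{equation}\label{pol}
G_N^{(r,s)}=\sum_{m=1}^s m\oint_{C_0^m\times C_\infty^{s-m}}
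\frac{1-z_1\cdots z_s}{(z_1\cdots z_s)^r}\,J_m(z)\,
\frac{\rmd^sz}{(2\pi\rmi)^s}.
\end{equation}
Here $C_\infty$ and $C_0$ are anticlockwise circles around $0$. The radius of
$C_\infty$ is first chosen large, and that of $C_0$ is then chosen small.
\end{theorem}

The values $\Delta=\pm1$ are included by continuity. For $m=s$, formula
\eqref{dist} is the symmetric $s$-fold integral of \cite{CP08}. As an example
with both types of contour, take $N=3$, $s=2$ and $r=m=1$. The two residues give
\[
\Prob(Q_{1,2}=1)=
\frac{1+3t^2+2t^4-2\Delta t^3}{(1+t^2)^3-2\Delta t^3}=H_3^{(1)}+H_3^{(2)},
\]
as required by the reflection symmetry in the antidiagonal.

Vertex probabilities need only the case $p=2$. At the crossing of the $r$th
vertical and $s$th horizontal lines, $Q_{r,s}=Q_{r-1,s-1}+1$ exactly for the
$a$- and $c$-vertices, and $Q_{r,s-1}=Q_{r-1,s}$ exactly for the $b$- and
$c$-vertices. The mean of the corresponding entry $A$ of the alternating sign
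matrix is $G_N^{(r,s)}-G_N^{(r,s-1)}$. Hence
\begin{multline}
2\Prob(A=\pm1)=\Prob(Q_{r,s}=Q_{r-1,s-1}+1)+\Prob(Q_{r,s-1}=Q_{r-1,s})\\
-1\pm\big(G_N^{(r,s)}-G_N^{(r,s-1)}\big).
\end{multline}
Each of the two probabilities on the right is a sum, over one height, of
integrals \eqref{main} or \eqref{second}. At $a=b=c$ this counts the
alternating sign matrices with a prescribed entry.

\section{The Hamiltonian limit}

The dimension of \eqref{main} stays bounded when $N\to\infty$ with the numbers
$r_j-s_j$ and $l_j$ fixed. In this section we take this limit and obtain
correlation functions of the XXZ chain, for real $\Delta\neq\pm1$. Earlier
exact results for the domain wall initial state at $\Delta\neq0$ concern the
return amplitude \cite{S17}, amplitudes of individual configurations
\cite{S22}, and the position of the extreme spin \cite{STW22}.

\subsection{The lattice as a product of gates}

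Consider the Hamiltonian
\begin{equation}
\mathsf H=\sum_{x\in\mathbb Z}\mathsf h_x,\qquad
\mathsf h_x=\tfrac12\big(\sigma^1_x\sigma^1_{x+1}+\sigma^2_x\sigma^2_{x+1}
+\Delta(\sigma^3_x\sigma^3_{x+1}-1)\big).
\end{equation}
Let $\ket{\mathrm{DW}}$ have spins up for $x\leq0$ and down for $x>0$, and let
$\mathsf P_{n,l}$ project onto the states with exactly $l$ up spins at the
sites $x>n$. We wish to compute
\begin{equation}\label{amp}
\mathcal A(\theta)=\bra{\mathrm{DW}}\rme^{\theta_{p+1}\mathsf H}\,
\mathsf P_{n_p,l_p}\,\rme^{\theta_p\mathsf H}\cdots
\mathsf P_{n_1,l_1}\,\rme^{\theta_1\mathsf H}\ket{\mathrm{DW}} .
\end{equation}

A configuration obtained from the domain wall by $q$ exchanges of neighbours is
encoded by a Young diagram with at most $q$ boxes. It thus has at most
$2\sqrt{2q}+1$ pairs of unequal neighbours. Consequently, any product of $q$
factors $\mathsf H$ and of projectors sends $\ket{\mathrm{DW}}$ to a vector of
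$\ell^1$-norm at most $C^q\sqrt{q!}$, with $C$ depending only on $\Delta$. The
power series of \eqref{amp} therefore converges absolutely for all complex
$\theta_j$. For imaginary $\theta_j$ it gives the unitary evolution, by
Nelson's theorem on analytic vectors.

Set all $\lambda_\alpha=0$ and $y_i=-c\,\delta_i$. On the $i$th line,
\[
b/a=\delta_i+O(\delta_i^2),\qquad c/a=1-\Delta\delta_i+O(\delta_i^2).
\]
Read up and right arrows as up spins. At the vertex $(\alpha,i)$, assign the
right and bottom edges to the site $x=\alpha-i$, and the top and left edges to
the site $x+1$. The normalized vertex is then a gate, from its right and top
edges to its bottom and left edges, equal to
$1+\delta_i\mathsf h_x+O(\delta_i^2)$. It acts as the identity on equal spins.
The $i$th line is an ordered product of such gates over $1-i\leq x\leq N-i$.
The boundary conditions say that the initial and final states are
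$\ket{\mathrm{DW}}$, and the condition $Q_{s+n,s}=s-l$ inserts
$\mathsf P_{n,l}$ after line $s$.

Now choose
\[
N=(p+1)M,\qquad s_j=jM,\qquad r_j=jM+n_j,\qquad m_j=jM-l_j,
\]
and $\delta_i=\theta_j/M$ for $s_{j-1}<i\leq s_j$. Expand the gates in powers
of the $\theta$'s. A term of total degree $q$ involves only bonds with
$|x|\leq q$, since all nonconstant coefficients of a gate annihilate equal
spins. There are $O(M^{q-1})$ terms in which some line contributes degree two
or more, or in which one of the first or last $q$ lines contributes. Each of
them is $O(M^{-q})$. In all other terms, every contributing line acts as
$\theta_j\mathsf H/M$, and $q_j$ such lines can be chosen in the $j$th group in
$(1+O(1/M))M^{q_j}/q_j!$ ways. Hence each Taylor coefficient of $\cZ$ tends to
that of $\mathcal A$ as $M\to\infty$.

\subsection{The limit of the integrals}

With these parameters, $D_j=M\big([0]-[-c\theta_j/M]\big)+D_j'$, where
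\begin{equation}
D_j'=(n_j-n_{j-1})[0]+(\bze_j-\bxi_j^+)+(\bxi_{j-1}-\bze_{j-1}^+),\qquad
n_0=n_{p+1}=0 .
\end{equation}
We write $\cK[D_j]$ as the Fredholm determinant \eqref{fred}. For the domain
there we take a small disc around $0$, together with thin annuli around the
circles that carry $\bxi_{j-1}$ and $\bze_j$. Call its boundary $\Gamma_j$. The
only part of the kernel that depends on $M$ is
\[
\left(\frac{\tau(w,-c\theta_j/M)}{\tau(w,0)}\right)^{M}\longrightarrow
\exp\left\{\frac{c^2\theta_j}{\sin w\,\sin(w+2\eta)}\right\}.
\]
The convergence is uniform for $w\in\Gamma_j$ and bounded $\theta_j$. By
Hadamard's bound on the Fredholm series, $\cK[D_j]$ tends, uniformly on the
integration contours, to
\begin{equation}\label{Ktheta}
\cK_{\theta_j}[D_j']:=\rme^{\rmi c\theta_j+\rmi\sigma(D_j')}
\det\left(1-\frac{\rme^{2\rmi\eta}}{2\pi\rmi}\,
\frac{\exp\{c^2\theta_j/(\sin w\,\sin(w+2\eta))\}}
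{\tau(w,D_j')\,e(w,w')}\right)_{\!\Gamma_j}.
\end{equation}
Here $\sigma(D)$ is the sum of the points of $D$, counted with their signed
multiplicities. Thus $\cZ$ converges locally uniformly in $\theta$. Its limit
has the Taylor coefficients of $\mathcal A$, and so equals $\mathcal A$.

\begin{theorem}\label{thm:xxz}
Let $\theta_j\in\mathbb C$, and let $n_j,l_j$ be integers with
$l_j\geq\max(0,-n_j)$. Then
\begin{equation}\label{xxz}
\mathcal A(\theta)=\prod_{j=1}^p\frac{(-1)^{n_j}}{(l_j+n_j)!\,l_j!}
\oint\cdots\oint\ \prod_{j=1}^{p+1}\cK_{\theta_j}[D_j']\
\prod_{j=1}^p\omega(\bxi_j+\bze_j)\,\rmd\bxi_j\,\rmd\bze_j ,
\end{equation}
where $|\bxi_j|=l_j+n_j$, $|\bze_j|=l_j$, and the contours are small circles
around $0$, ordered as in Theorem~\ref{thm:main}.
\end{theorem}

Take $p=1$, $\theta_1=-\rmi T$ and $\theta_2=\rmi T$. Then \eqref{xxz} gives
the probability of finding $l$ up spins beyond the site $n$ at time $T$, that
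is, the full counting statistics, as an integral of dimension $n+2l$. For
$n=l=0$ it is the squared modulus of the return amplitude.

\section{A functional identity for the boundary one-point function}

Comparing \eqref{efp} with the $s$-fold integral for the same quantity, the
authors of \cite{CDP21} found relations between the derivatives of the
functions $h_N$ at $0$ and at $1$. The first three are listed in \cite{CP24}.
In this section we derive one identity that produces such relations at every
order. It comes from the orthogonal polynomials attached to the Izergin--Korepin
determinant, which underlie the key identity of \cite{CP08}. We keep the
setting of section~5.

Let $\vartheta=\lambda-y$ and $\varphi(x)=c/(\sin x\,\sin(x+2\eta))$. Let
$\Phi_M(x)$ be the $M\times M$ determinant with columns $j=0,\dots,M-1$, whose
first rows are $\varphi^{(i+j)}(\vartheta)$, $i=0,\dots,M-2$, and whose last
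row is $\varphi^{(j)}(x)$. Then $\Phi_M=P_M(\partial_x)\varphi$ for a
polynomial $P_M$ of degree at most $M-1$, and $\Phi_M$ vanishes to order at
least $M-1$ at $x=\vartheta$.

The function $\varphi$ has a simple pole at $0$, with residue $1$. Integrating
by parts, we find for $M'<M$
\begin{equation}\label{orth}
\res_{x=\vartheta}\Phi_{M'}(x)\,\Phi_M(\vartheta-x)
=-\big[P_M(\partial)\Phi_{M'}\big](\vartheta)
=-\big[P_{M'}(\partial)\Phi_M\big](\vartheta)=0 .
\end{equation}

We now express \eqref{orth} through the functions $h_M$. In \eqref{IK}, take
all parameters homogeneous except one vertical parameter, equal to $y+x$. The
confluent limit shows that the partition function is a nonzero constant times
$(\sin x\,\sin(x+2\eta))^M\Phi_M(x)/\sin^{M-1}(x-\vartheta)$. Compare this with
\eqref{partial}, using the variables $z,E$ associated with $w=\lambda-x$. We get
\[
\Phi_M(x)=\mathrm{const}\cdot\frac{(z-1)^{M-1}\,h_M(z)}{z^M E^2},
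\qquad \mathrm{const}\neq0 .
\]
By \eqref{cov}, replacing $x$ by $\vartheta-x$ changes $z$ into $u=u(z)$ and
$E$ into $Eag(z)/c$. With $\kappa=1-2\Delta t+t^2=c^2/a^2$, we also have
\[
\rmd x=\frac{tE^2}{c}\,\rmd z,\qquad \frac{u-1}{u}=\frac{\kappa z}{z-1},\qquad
\frac{c^2}{E^2}=g(z)\,(1-t^2zu).
\]
Substituting these in \eqref{orth} gives the case $M'<M$ of the identity below.
For $M'=M$ its integrand has a simple pole with residue $h_M(0)$, and for
$M'>M$ it has no pole.

\begin{theorem}\label{thm:identity}
For all $M,M'\geq1$,
\begin{equation}\label{identity}
\oint_{C_1}\frac{z^{M-M'-1}}{(z-1)^{M-M'+1}}\,\big(1-t^2z\,u(z)\big)\,
h_{M'}(z)\,h_M\big(u(z)\big)\,\frac{\rmd z}{2\pi\rmi}=\delta_{MM'}\,h_M(0).
\end{equation}
These identities and the normalization $h_M(1)=1$ determine the polynomials
$h_M$, of degree at most $M-1$, uniquely.
\end{theorem}

To prove the last statement, put $i=M-M'>0$. Since $u(1)=0$, equation
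\eqref{identity} is bilinear in the derivatives of $h_{M'}$ at $1$ and of $h_M$
at $0$, of order at most $i$. The coefficient of $h_M^{(i)}(0)$ is
$u'(1)^i/i!=(-\kappa)^{-i}/i!$, which is nonzero. The equations with
$i=1,\dots,M-1$ thus form a triangular system. It determines $h_M$ from
$h_1,\dots,h_{M-1}$ up to a factor, and the normalization fixes that factor.

If instead we fix $M'$, the coefficient of $h_{M'}^{(i)}(1)$ is
$h_M(0)/i!\neq0$. Taking $M'=N-s$ and $i=1,\dots,s$, we obtain
$h_{N-s}^{(s)}(1)$ as a polynomial in the ratios
$h_{N-s+i}^{(j)}(0)/h_{N-s+i}(0)$, $j\leq i\leq s$. Its coefficients do not
depend on $N$, because the kernel in \eqref{identity} depends only on $M-M'$.
This explains the independence of $N$ noticed in \cite{CDP21}. With
$\beta_N=h_N'(0)/h_N(0)$, the first two cases are
\begin{align*}
\kappa\,h_{N-1}'(1)&=\beta_N-t^2,\\
\kappa^2h_{N-2}''(1)&=-\frac{h_N''(0)}{h_N(0)}+2\beta_N(\beta_{N-1}+1)
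-2(\kappa+t^2)\beta_{N-1}-2t^2(1-t^2),
\end{align*}
in agreement with \cite{CDP21,CP24}. Since \eqref{identity} determines all the
$h_M$, every further relation among these functions is a consequence of it.

\appendix

\section{Fredholm determinant form of the partition function}

Representations of the following type are known, see \cite{Sl03,W08}. We derive
the version used in section~6. Insert
\[
\frac{c}{d(x,y)\,e(x,y)}=\rme^{\rmi(x-y)}
\left(\frac1{d(x,y)}-\frac{\rme^{2\rmi\eta}}{d(x^+,y)}\right)
\]
in \eqref{IK} and expand the determinant by linearity in its rows. Each term is
a Cauchy determinant,
$\det[1/d(x_i,y_j)]=\prod_{i<j}d(x_j,x_i)\,d(y_i,y_j)/d(X,Y)$, in which a
subset $I$ of $X$ is shifted by $2\eta$. With $D=X-Y$, this gives
\[
\cK[D]=\rme^{\rmi\sigma(D)}\sum_{I\subset X}\big(-\rme^{2\rmi\eta}\big)^{|I|}
\frac{\tau(I,Y)}{\tau(I,X-I)} .
\]

Let $\Gamma$ be the oriented boundary of a domain in $\mathbb D$ that contains
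$X$ and whose closure contains no zero of $e(\cdot,Y)$. Taking residues as in
\eqref{residues}, we see that the sum of $\tau(I,Y)/\tau(I,X-I)$ over $|I|=q$
equals $\frac1{q!}\oint_\Gamma\omega(\bw)\,\tau(\bw,D)^{-1}\rmd\bw$. The Cauchy
formula also gives $\omega(\bw)=\det[1/e(w_i,w_j)]$. Therefore
\begin{equation}\label{fred}
\cK[D]=\rme^{\rmi\sigma(D)}\det\left(1-\frac{\rme^{2\rmi\eta}}{2\pi\rmi}\,
\frac{1}{\tau(w,D)\,e(w,w')}\right)_{\!\Gamma},
\end{equation}
where the Fredholm determinant is that of the displayed kernel on $\Gamma$. By
continuity, \eqref{fred} remains true when points of $X$ or of $Y$ coincide.

\end{document}
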